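\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\md}{\mathrm{d}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\ls}{\lesssim}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}

\begin{document}

\begin{center}
{\bf\Large SHARP BOUNDEDNESS OF SCALAR WAVES ON\\[2pt]
REISSNER-NORDSTR\"OM INTERIORS, WITHOUT DECAY\\[5pt]
AND UNIFORMLY IN THE CHARGE}
\end{center}
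\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\centerline{ABSTRACT}
\smallskip
\noindent
We study the wave equation $\Box_g\phi=0$, with no symmetry imposed, inside Reissner-Nordstr\"om black holes with $0<|e|<M$. Franzen proved that solutions which decay fast enough along the event horizon $\cH^+$ are bounded and continuous up to the Cauchy horizon $\CH^+$. We show that no decay is needed. Each angular mode obeys a maximum principle, and we determine its best constant as a function of the mode and the charge, up to a logarithmic factor. A solution which is bounded on $\cH^+$, with some angular regularity, extends continuously to $\CH^+$ if and only if it converges along the generators of $\cH^+$. For Cauchy data we bound $r^2|\phi|$ by an unweighted norm of any Sobolev order above $3/2$, with a constant independent of $e$. The order $3/2$ is optimal. The best constant for $|\phi|$ itself is comparable to $(M/e)^4$ on the whole subextremal range, and so stays bounded in the extremal limit. The proof estimates the total variation of the interior propagation kernel.

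\tableofcontents

\section{Introduction}

A Reissner-Nordstr\"om black hole $(\cM,g)$ of mass $M$ and charge $0<|e|<M$ has horizon radii $r_\pm=M\pm\sqrt{M^2-e^2}$. Its interior $\{r_-<r<r_+\}$ lies between the bifurcate event horizon $\cH^+=\cH^+_A\cup\cH^+_B$ and the bifurcate Cauchy horizon $\CH^+$. The equation
\begin{equation}\label{wave}
\Box_g\phi=0
\end{equation}
is the basic linear model for the stability of $\CH^+$.

Franzen \cite{F} proved that solutions arising from sufficiently regular and localized data satisfy $|\phi|\le C$ in the interior and extend continuously to $\CH^+$. Her argument needs the energy of $\phi$, and of two angular derivatives of $\phi$, to decay like $v^{-2-2\delta}$ on unit intervals of $\cH^+$. Its constants degenerate both as $e\to0$ and as $|e|\to M$. In this paper we remove the decay hypothesis, lower the regularity to the Sobolev threshold, and find the true dependence on the charge.

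\subsection{Main result}

Solutions are real and smooth on the maximal development $\cM$, which contains $\cH^+$ but not $\CH^+$. We write $\phi_\ell$ for the projection of $\phi$ to spherical harmonics of degree $\ell$. The bifurcation spheres of $\cH^+$ and $\CH^+$ are called $S_+$ and $S_-$. We set
\[
\rho=r_+/r_-,\qquad\text{so that}\qquad (M/e)^4\le\rho^2\le16\,(M/e)^4 .
\]

To compare different charges we fix a Cauchy hypersurface. In ingoing coordinates,
\[
g=-D\,\md v^2+2\,\md v\,\md r+r^2g_{\bbS^2},\qquad D=1-\frac{2M}r+\frac{e^2}{r^2}.
\]
Let $\Sigma_A=\{v=r-M,\ r\ge M\}$ be the Kerr-Schild slice. Let $\Sigma_B$ be its image under the reflection which exchanges the two ends and fixes the sphere $\{v=0,\,r=M\}$. Then $\Sigma=\Sigma_A\cup\Sigma_B$ is a piecewise smooth, spacelike, two-ended Cauchy hypersurface. Its induced metric is $(2-D)\md r^2+r^2g_{\bbS^2}$, with $1\le2-D\le3$ for every $e$. We define
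\begin{align*}
E[\phi]&=\int_{\Sigma_A}\Big[(\partial_v\phi)^2+(\partial_r\phi)^2+|\nabb\phi|^2+\frac{\phi^2}{r^2}\Big]r^2\,\md r\,\md\omega+(\text{the same on }\Sigma_B),\\
\|\phi\|_\sigma^2&=\sum_{\ell\ge0}(1+\ell)^{2\sigma}E[\phi_\ell].
\end{align*}
This is the ordinary energy of $\sigma$ angular derivatives of $\phi$. It has no growing weights and contains no higher derivatives in $v$ or $r$.

\begin{thm}\label{main}
For $\sigma>\frac12$ there is a constant $C_\sigma$, depending on $\sigma$ only, with the following property. For all $0<|e|<M$, every solution of \eqref{wave} with $\|\phi\|_\sigma<\infty$ satisfies
\begin{equation}\label{maineq}
|\phi|\le C_\sigma\,\frac{M^{3/2}}{r^2}\,\|\phi\|_\sigma
\end{equation}
throughout the interior. It extends continuously to $\CH^+$, and
\begin{equation}\label{antipode}
r_-^2\,\phi|_{S_-}(\omega)=-\,r_+^2\,\phi|_{S_+}(-\omega)\qquad\text{for all }\omega\in\bbS^2 .
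\end{equation}
The best constant in $\sup|\phi|\le CM^{-1/2}\|\phi\|_\sigma$ is comparable to $(M/e)^4$, uniformly in $0<|e|<M$. For $\sigma=\frac12$ there is no such constant.
\end{thm}

The interior estimate behind Theorem \ref{main} also gives a maximum principle. In the next two theorems $\phi$ need only be a smooth solution on the interior together with $\cH^+$.

\begin{thm}\label{maxthm}
There is an absolute constant $C$ such that, for all $0<|e|<M$ and $\ell\ge0$, every solution of \eqref{wave} satisfies in the interior
\begin{equation}\label{maxeq}
|\phi_\ell|\le C\Big(\frac{r_+}{r}\sqrt\ell+\frac{r_+^2}{r^2}\log^2(3+\ell)\Big)\sup_{\cH^+}|\phi_\ell| .
\end{equation}
The best constant $K_\ell$ in $\sup|\phi_\ell|\le K_\ell\sup_{\cH^+}|\phi_\ell|$ obeys
\begin{equation}\label{twosided}
C^{-1}\big(\rho\sqrt\ell+\rho^2\big)\le K_\ell\le C\big(\rho\sqrt\ell+\rho^2\log^2(3+\ell)\big).
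\end{equation}
\end{thm}

\begin{thm}\label{iffthm}
Let $a>2$, and let $\phi$ be a solution of \eqref{wave} whose $H^a(\bbS^2)$ norms on the spheres of $\cH^+$ are bounded. Then, with $C_a$ depending on $a$ only,
\[
|\phi|\le C_a\,\frac{r_+^2}{r^2}\,\sup_{\cH^+}\|\phi\|_{H^a(\bbS^2)}
\]
throughout the interior. Moreover, $\phi$ extends continuously to $\CH^+$ if and only if it has a limit at the future end of every generator of $\cH^+$.
\end{thm}

The horizon estimates used in \cite{F} imply the hypothesis of Theorem \ref{iffthm} with $a=\frac52$, and they imply convergence along the generators. So the main theorem of \cite{F} is a special case. Theorem \ref{iffthm} also covers horizon profiles such as $1/\log v$ or $\sin v^2$, and it assumes no bound on $\partial_v\phi$.

\subsection{A first look at the analysis}

A mode of $\phi$ on a hypersurface of constant $r$ is a convolution, in $t$, of its horizon values with a measure. We estimate the total variation of this measure, uniformly in $\ell$ and $e$. Both the total variation and the supremum norm are unchanged when $t$ is rescaled. We may therefore measure time in units of the inverse surface gravity, and in these units the limit $|e|\to M$ is regular.

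As in \cite{F} there are redshift, noshift and blueshift regions, but ours depend on $\ell$. In the first two we use a Liouville-Green approximation. In the third the angular potential is a small perturbation. There we use that the two null derivatives of a spherically symmetric wave obey a system which is a contraction in every translation invariant norm. This controls $r^2\partial_t\phi$, so we apply it to a time integral of $\phi$. At low frequency such an integral exists only after a model solution has been subtracted. The model is a spherically symmetric wave multiplied by the static solution, a Legendre polynomial which is regular at both horizons.

For Theorem \ref{main} we also need a quantity on $\cH^+$ which is insensitive to the time scale and is controlled by the energy with a gain of half an angular derivative. The quadratic variation has both properties, up to a logarithm.

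\subsection{Outline of the paper}

Section \ref{prelim} fixes coordinates and norms. Section \ref{horizon} bounds the horizon values by the energy, uniformly in $e$. Section \ref{kernel} states the kernel estimate, which is proved in Sections \ref{redno} and \ref{blue}. We deduce boundedness in Section \ref{bounded}, continuity in Section \ref{cont}, and optimality in Section \ref{sharp}. Section \ref{outlook} lists what remains open.

\subsection{Motivation and earlier work}

Strong Cosmic Censorship predicts that Cauchy horizons are generically singular. For \eqref{wave}, generic solutions fail to be in $H^1_{\rm loc}$ at $\CH^+$, by Luk and Oh \cite{LO}. The amplitude, which models the metric itself, stays bounded by \cite{F}. Boundedness was extended to Kerr in \cite{H,LS,F2}, and precise asymptotics were found by Ma and Zhang \cite{MZ}. These works start from polynomial decay in the exterior. Gajic \cite{G} treated the exactly extremal interior, also from decay assumptions.

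The closest works to ours use Fourier analysis. Kehle and Shlapentokh-Rothman \cite{KSR} proved that, for fixed $M$ and $e$, the interior transmission and reflection coefficients are bounded uniformly in frequency and in $\ell$. They deduced a scattering theory in the degenerate energy. Their key observation, which builds on a computation in \cite{GSNS}, is that the coefficients have no pole at zero frequency. We rely on the same cancellation. Kehle \cite{K} used \cite{KSR} to prove boundedness on Reissner-Nordstr\"om-AdS. He needs no decay for high frequencies, but uses rapid decay for low ones. Kehle and Van de Moortel \cite{KV} treat massive and charged fields in spherical symmetry, with slow polynomial decay and an oscillation condition. See also \cite{LOS} for the role of zero frequency in the instability.

For fixed $e$, the methods of \cite{KSR,K} are well suited to horizon values which are square integrable together with some derivatives. A uniform bound on scattering coefficients does not, however, control merely bounded horizon values, and those papers do not track $e$. To our knowledge the maximum principle, the continuity criterion and the sharp dependence on the charge are new.

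We borrow several tools. The sign structure in Lemma \ref{transport} is the monotonicity used by Dafermos \cite{D} in spherical symmetry. A division into three regions for large $\ell$ appears in \cite{KSR,Se}. The Liouville-Green method is classical \cite{O}, and so is the use of the Wiener algebra in one-dimensional scattering; see \cite{EKMT}. Section \ref{exterior} adapts the Morawetz and redshift multipliers of \cite{BS,DR,A}. For recent exterior estimates near extremality, see \cite{AKU,G2}.

\section{Preliminaries}\label{prelim}

All statements are invariant under scaling, so we set $r_+=1$. Then $\frac12<M<1$ and $r_-=e^2=2M-1$, and the surface gravity of $\cH^+$ is $\kappa=1-M$. \emph{The symbols $\ls$, $\sim$ and $O(\cdot)$ always involve absolute constants}, independent of $e$ and $\ell$. We put
\[
L=\ell(\ell+1),\qquad\Lambda=\log(3+\ell).
\]

\subsection{Coordinates on the interior}

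Let $\md r^\star=\md r/D$ with $r^\star(M)=0$, and let $v=r^\star+t$, $u=r^\star-t$. Then $\cH^+_A=\{u=-\infty\}$ and $\cH^+_B=\{v=-\infty\}$, while $\CH^+$ is the set where $u=\infty$ or $v=\infty$. Define $x,\tau,s,c,w$ by
\[
x=\kappa r^\star,\qquad\tau=\kappa t,\qquad r=M-\kappa\tanh s,\qquad c=r^2,\qquad w=\cosh^{-2}s .
\]
The variable $s$ runs from $-\infty$ at $\cH^+$ to $+\infty$ at $\CH^+$. Since $r^2D=-\kappa^2w$, we have $x=\int_0^sc$, and hence $|x|\le|s|$. From Section \ref{kernel} on, a prime on a function of $(k,s)$ means $\partial_s$.

The identities $r=\frac12(1-\tanh s)+\frac{r_-}2(1+\tanh s)$ and $w=(1-\tanh s)(1+\tanh s)$ give
\begin{equation}\label{cfacts}
\begin{gathered}
c'\le0,\qquad c\ge\tfrac1{16}w^2,\qquad|c'|+|c''|\ls(1+\tanh s)\,c,\\
c\ge\tfrac14\ \text{ and }\ 1-c\le1+\tanh s\le w\quad(s\le0),\qquad\qquad r-r_-\le w\quad(s\ge0).
\end{gathered}
\end{equation}

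\subsection{The equation for one mode}

Expand $\phi=\sum\phi_{\ell m}Y_{\ell m}$ in real orthonormal spherical harmonics, and let $\psi=r\phi_{\ell m}$. Equation \eqref{wave} takes the three equivalent forms
\begin{align}
\partial_s^2\phi_{\ell m}-c^2\partial_\tau^2\phi_{\ell m}+Lw\,\phi_{\ell m}&=0,\label{eqs}\\
\psi_{xx}-\psi_{\tau\tau}+\cV\psi&=0,\qquad\cV=wq/r^2,\label{eqx}\\
2\psi_{vr}+(D\psi_r)_r-q\psi&=0,\qquad q=r^{-4}(Lr^2+2Mr-2e^2).\label{eqv}
\end{align}
The last is written in $(v,r)$ coordinates and holds in the exterior too. Equation \eqref{eqs} has the static solution
\[
P(s)=P_\ell(-\tanh s),
\]
where $P_\ell$ is the Legendre polynomial. Recall that $P_\ell(\pm1)=(\pm1)^\ell$, and that $|P_\ell|\le1$ and $|P_\ell'|\le L/2$ on $[-1,1]$.

We write the values of $\phi_{\ell m}$ on $\cH^+_A$ and $\cH^+_B$ as $f_A(\kappa v)$ and $f_B(\kappa u)$. Their common limit at $-\infty$ is the value $b$ on $S_+$. We set $g_A=f_A-b$ and $g_B=f_B-b$.

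\subsection{The redshift, noshift and blueshift regions}

For $\ell\ge1$ define $s_1>0$ by $\cosh^2s_1=L$, so that $s_1\ls\Lambda$. Let
\[
\cR=\{s\le-s_1\},\qquad\cN=\{|s|\le s_1\},\qquad\cB=\{s\ge s_1\}.
\]
Thus $\cN=\{Lw\ge1\}$. We shall use
\begin{equation}\label{wfacts}
Lw\le4e^{-2(|s|-s_1)},\qquad\int_{-s_1}^{s_1}(Lw)^{-1/2}\,\md s\le2 .
\end{equation}

\subsection{The Wiener norm and the quadratic variation}

If $\fm(k)=\int e^{-ik\tau}\md\check\fm(\tau)$ for a finite measure $\check\fm$, let $\|\fm\|$ be the total variation of $\check\fm$. Then $|\check\fm*f|\le\|\fm\|\sup|f|$. This norm is submultiplicative and lower semicontinuous under pointwise limits. It is unchanged by dilation, and by multiplication by $e^{ik\tau_0}$ with $\tau_0$ real.

Cauchy-Schwarz and Plancherel give the Carlson-Beurling inequality $\|\fm\|^2\ls\|\fm\|_{L^2}\|\partial_k\fm\|_{L^2}$. In particular,
\begin{equation}\label{CB}
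\operatorname{supp}\fm\subset[-2N,2N],\quad|\fm|\le a,\quad N|\partial_k\fm|\le aB\qquad\Longrightarrow\qquad\|\fm\|\ls a\sqrt B .
\end{equation}
We fix an even smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $N=2,4,8,\dots$ we set $\chi_N(k)=\chi(k/N)-\chi(2k/N)$.

For a real function $f$ on an interval, let $[f]^2=\sup\sum_j|f(y_{j+1})-f(y_j)|^2$, the supremum being over finite increasing sequences. The seminorm $[f]$ is invariant under monotone reparametrization.

\begin{lem}\label{var}
If $f$ is $C^1$, then $[f]^2\le4\|f\|_{L^2}\|f'\|_{L^2}$. If $f$ is bounded and continuous on $\bbR$, then $\|\chi_N\hat f\|_{L^1}\ls[f]$ for every $N$.
\end{lem}

\begin{proof}
For real $y,z$ we have $(y-z)^2\le2\big|y|y|-z|z|\big|$. Hence $[f]^2\le2\int|(f|f|)'|=4\int|ff'|$. Next, summing along arithmetic progressions of step $1/N$ gives $\|f(\cdot+1/N)-f\|_{L^2}^2\le[f]^2/N$. On the support of $\chi_N$ we have $|e^{ik/N}-1|\gtrsim1$. So $\|\chi_N\hat f\|_{L^2}\ls N^{-1/2}[f]$, and Cauchy-Schwarz finishes the proof.
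\end{proof}

\section{Horizon estimates uniform in the charge}\label{horizon}

In this section $E=E[\phi_{\ell m}Y_{\ell m}]$, $n=\sqrt{1+L}$ and $X=(E/n)^{1/2}$.

\begin{prop}\label{horprop}
Suppose $E<\infty$, and let $f$ be $f_A$ or $f_B$. Then $\sup|f|\ls\Lambda X$, and $f\to0$ at $+\infty$. If $\ell\ge1$, then also $[f]\ls\Lambda X$.
\end{prop}

By symmetry we treat $f_A$. Cutting off the data at a large radius increases $E$ by at most an absolute factor, and does not change $\phi$ on a given compact set. So in deriving the estimates below we may assume that the data have compact support.

\subsection{Cauchy stability}

Future causal curves satisfy $\md v\ge0$ and $\md r\le\frac12\md v$ in $r\ge M$. Hence the future of the null segment $\{v=0,\ M\le r\le\frac54\}$, up to $\Sigma_A$, lies in $\{0\le v\le\frac32,\ M\le r\le2\}$. There the metric in $(v,r)$ coordinates is smooth, and $v-r$ is a time function, uniformly for $M\in[\frac12,1]$. The local energy estimate, run backwards from $\Sigma_A$, gives
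\begin{equation}\label{local}
\int_M^{5/4}(\psi_r^2+n^2\psi^2)(0,r)\,\md r+\int_0^\kappa\psi_v^2(v,1)\,\md v\ls E .
\end{equation}
By the one-dimensional Sobolev inequality, $|\psi|\ls X$ on the null segment. The same holds on $\{u=0\}$.

\subsection{Propagating back to the bifurcation sphere}

Let $U=e^{\kappa u}$ and $V=e^{\kappa v}$. The square $0\le U,V\le1$ lies in $\{s\le0\}$, and there \eqref{eqx} reads
\[
\psi_{UV}+n^2\varpi\psi=O(1)\psi,\qquad\varpi=\tfrac14e^{-2x}wr^{-4}.
\]
By \eqref{cfacts}, $|x-s|\ls1$ for $s\le0$, so $\varpi\sim1$. Also $\partial_s\log\varpi=-2c-2\tanh s-2c'/c=O(e^{2s})$, while $\partial_s(UV)=2ce^{2x}\sim e^{2s}$. Thus $|\varpi_U|+|\varpi_V|\ls1$.

For $h$ on $[0,1]$ let $|h|_\lambda^2=\lambda\|h'\|_{L^2}^2+\lambda^{-1}\|h\|_{L^2}^2$. Suppose $\lambda,\mu>0$ and $\lambda\mu n^2=1$. The multiplier $2\lambda\psi_U+2\mu\psi_V$ gives
\[
\partial_V\big(\lambda\psi_U^2+\lambda^{-1}\varpi\psi^2\big)+\partial_U\big(\mu\psi_V^2+\mu^{-1}\varpi\psi^2\big)=O\big(\lambda\psi_U^2+\mu\psi_V^2+(\lambda^{-1}+\mu^{-1})\psi^2\big).
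\]
Integrating over the square with the weight $e^{C(U+V)}$, for a large absolute $C$, we obtain
\begin{equation}\label{square}
|\psi(\cdot,0)|_\lambda+|\psi(0,\cdot)|_\mu\ls|\psi(\cdot,1)|_\lambda+|\psi(1,\cdot)|_\mu .
\end{equation}

Let $\gamma_A=\psi(\cdot,1)$ and $\gamma_B=\psi(1,\cdot)$, and let $\lambda_0=\min\{1,(\kappa n)^{-1}\}\in[1/n,1]$. On $\{V=1\}$ we have $|\md r/\md U|\sim\kappa$. So \eqref{local} and $|\gamma_A|\ls X$ give $\|\gamma_A'\|_{L^2}^2\ls\kappa nX^2$ and $\|\gamma_A\|_{L^2}^2\ls\lambda_0X^2$. Therefore
\[
|\gamma_A|_{\lambda_0}+|\gamma_B|_{\lambda_0}\ls X .
\]
Take first $\lambda=\mu=1/n$ in \eqref{square}. Since $|h|_{1/n}^2\le n\lambda_0|h|_{\lambda_0}^2$, we get $\int_0^1\psi_V^2(0,V)\md V\ls n^2\lambda_0X^2\le E/\kappa$. In $(v,r)$ coordinates this implies
\begin{equation}\label{pastflux}
\int_{-\infty}^0\psi_v^2(v,1)\,\md v\ls E .
\end{equation}

To bound $f_A$ itself we decompose the data. Let $\lambda_j=2^{-j}\lambda_0$ for $0\le j\le j_*$, where $1/n\le\lambda_{j_*}<2/n$. Let $\theta_j(y)=e^{-(1-y)/\lambda_j}$ and $b_0=\psi(1,1)$. Then
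\begin{align*}
(\gamma_A,\gamma_B)={}&b_0(\theta_{j_*},\theta_{j_*})+(\gamma_A-b_0\theta_0,0)+(0,\gamma_B-b_0\theta_0)\\
&+b_0\sum_{j<j_*}\big\{(\theta_j-\theta_{j+1},0)+(0,\theta_j-\theta_{j+1})\big\}.
\end{align*}
There are $O(\Lambda)$ pairs. The two entries of each pair agree at the corner $(1,1)$, so each pair determines a solution on the square. For each of these the right side of \eqref{square} is $O(X)$, provided we choose $\lambda=\mu=1/n$ for the first pair, and $\lambda=\lambda_j$ or $\mu=\lambda_j$ for the others. In all cases $\mu\le1$, and then $\sup|h|+[h]\ls|h|_\mu$. Summing,
\begin{equation}\label{pastpart}
\sup|f_A|+[f_A]\ls\Lambda X\qquad\text{on }(-\infty,0].
\end{equation}

\subsection{The exterior region}\label{exterior}

Let $y$ be the exterior tortoise coordinate. Then $\psi_{tt}-\psi_{yy}+\cP\psi=0$ with $\cP=Dq\ge0$. The conserved energy on $\{t=\text{const}\}$ equals the flux through $\cH^+_A\cap\{v\le\kappa\}$ plus the flux through $\Sigma_A\cap\{r\ge1\}$. It also bounds the total flux through $\cH_A^+$. By \eqref{local} and \eqref{pastflux},
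\begin{equation}\label{Ten}
\sup_t\int_\bbR(\psi_t^2+\psi_y^2+\cP\psi^2)\,\md y+\int_\bbR\psi_v^2(v,1)\,\md v\ls E .
\end{equation}

In terms of $z=1/r\in(0,1)$,
\[
\cP=z^2(1-z)(1-r_-z)\big(L+2z(M-e^2z)\big).
\]
Each factor is positive and log-concave, and the first strictly so. Hence $\cP$ has a single critical point, a maximum, which we place at $y=0$. Using $e^2\le M$ we find
\[
\frac2z-\frac3{1-z}\le\partial_z\log\cP\le\frac3z-\frac1{1-z}.
\]
So the maximum lies in $\frac43\le r\le\frac52$. On $I=\{\frac98\le r\le\frac54\}$ we have $|y|\sim1$ and $\cP_y\gtrsim\cP\gtrsim n^2$. In particular \eqref{Ten} gives $\psi^2\ls(1+|y|)E$.

Let $0<a\le1$, $h(y)=\int_0^ye^{-a|y'|}\md y'$ and $\eta=e^{-a|y|/2}\psi$. Integration by parts gives
\begin{align*}
-\frac{\md}{\md t}\int\psi_t\big(h\psi_y+\tfrac12h'\psi\big)\md y
&=\int\big(h'\psi_y^2+\tfrac12h''\psi\psi_y-\tfrac12h\cP_y\psi^2\big)\md y\\
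&=\int\eta_y^2\,\md y-\frac a2\,\eta(t,0)^2+\frac12\int|h\cP_y|\psi^2\,\md y .
\end{align*}
Uniformly in $a$, we have $|h\cP_y|\gtrsim n^2$ on $I$ and $\eta(t,0)^2\ls\int\eta_y^2\,\md y+\int_I\psi^2\md y$. Fixing $a$ as a small absolute constant absorbs the negative term. The integral on the left is $O(E)$, by \eqref{Ten} and the bound on $\psi^2$. Therefore
\begin{equation}\label{mor}
n^2\int_\bbR\int_I\psi^2\,\md y\,\md t\ls E .
\end{equation}

Finally let $\zeta=\chi_0(r)r^4$, where $\chi_0$ is smooth and nonincreasing, equals $1$ for $r\le\frac98$ and vanishes for $r\ge\frac54$. Multiplying \eqref{eqv} by $2\zeta\psi_r$ gives
\[
\partial_v(2\zeta\psi_r^2)+\partial_r(\zeta D\psi_r^2-\zeta q\psi^2)+(\zeta D_r-\zeta_rD)\psi_r^2+(\zeta q)_r\psi^2=0 .
\]
For $1<r\le\frac54$ we have $\partial_r\log(D/r^4)\ge\frac1{r-1}-\frac5r\ge0$, so $\zeta D_r-\zeta_rD\ge0$. Since $r^4q$ is increasing, $(\zeta q)_r\ge-Cn^2\mathbf 1_I$. Also $q(1)=L+2\kappa$. We integrate over $[0,v_1]\times[1,\frac54]$ and use \eqref{local} and \eqref{mor}, to get
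\begin{equation}\label{red}
\sup_{v\ge0}\int_1^{9/8}\psi_r^2\,\md r+(L+2\kappa)\int_0^\infty\psi^2(v,1)\,\md v\ls E .
\end{equation}

\begin{proof}[Proof of Proposition \ref{horprop}]
By \eqref{Ten} and \eqref{red}, $f_A\in H^1(0,\infty)$, so $f_A\to0$. If $\ell\ge1$, the same estimates and Lemma \ref{var} give $\sup f_A^2+[f_A]^2\ls E/\sqrt L\ls X^2$ on $[0,\infty)$. If $\ell=0$, we have $\psi^2\ls E$ at $r=\frac98$, and the first term of \eqref{red} carries this bound to $r=1$. It remains to add \eqref{pastpart}.
\end{proof}

\section{Statement of the kernel estimate}\label{kernel}

The function $e^{ik\tau}\Psi(k,s)$ solves \eqref{eqs} when
\begin{equation}\label{ode}
\Psi''+(k^2c^2+Lw)\Psi=0 .
\end{equation}
We begin with qualitative facts for fixed $e$ and $\ell$. The value of $\alpha(0)$ below is known \cite{GSNS,KSR}.

\begin{lem}\label{jost}
Equation \eqref{ode} has a smooth solution $\Psi(k,s)$ with the following properties.

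\emph{(i)} As $s\to-\infty$, $e^{-ikx}(\Psi,\Psi')\to(1,ik)$, locally uniformly in $k$ with all $k$-derivatives. Moreover $\Psi(-k,s)=\overline{\Psi(k,s)}$ and $\Psi(0,s)=P(s)$.

\emph{(ii)} There are functions $\alpha,\beta$, with $\alpha-1$ and $\beta$ Fourier transforms of $L^1$ functions, such that $\|r\Psi-\alpha e^{ikx}-\beta e^{-ikx}\|\to0$ as $s\to+\infty$. They satisfy
\[
|\alpha|^2-|\beta|^2=1,\qquad\alpha(0)=\tfrac12(-1)^\ell\big(r_-+r_-^{-1}\big).
\]

\emph{(iii)} $\Psi(\cdot,s)$ is the Fourier transform of a finite real measure $\check\Psi_s$. If $f_A$ and $f_B$ are bounded, then
\begin{equation}\label{rep}
\phi_{\ell m}(s,\tau)=bP(s)+(\check\Psi_s*g_A)(\tau)+(\check\Psi_s*g_B)(-\tau).
\end{equation}
\end{lem}

\begin{proof}
In this proof $C$ may depend on $e$ and $\ell$. We have $|\cV|\le Ce^{-2|x|}$. Set $r\Psi=e^{ikx}J$, where
\begin{equation}\label{volt}
J(k,x)=1-\int_{-\infty}^x\frac{1-e^{-2ik(x-y)}}{2ik}\,\cV(y)J(k,y)\,\md y .
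\end{equation}
In the strip $|\operatorname{Im}k|<\frac18$ the fraction is bounded by $C(1+|k|)^{-1}e^{(x-y)/2}$. Iteration gives a solution, holomorphic in $k$, with $|J-1|\le C(1+|k|)^{-1}e^{x/2}$, and with $J_x\to0$ uniformly as $x\to-\infty$. For $k=0$ the solution is $rP$. This proves (i).

A function which is holomorphic in the strip and bounded by $A(1+|k|)^{-1}$ has $H^1(\bbR)$ norm $O(A)$, by Cauchy's estimate. It is thus the transform of an $L^1$ function of norm $O(A)$. In particular $\|J-1\|\le Ce^{x/2}$. Now put
\[
\alpha=1-\frac1{2ik}\int_\bbR\cV J\,\md y,\qquad\beta=\frac1{2ik}\int_\bbR e^{2iky}\cV J\,\md y .
\]
At $k=0$ both integrals equal $-\int(rP)_{xx}\,\md x=0$. So $\alpha-1$ and $\beta$ are holomorphic in the strip and bounded by $C(1+|k|)^{-1}$. The remainder
\[
r\Psi-\alpha e^{ikx}-\beta e^{-ikx}=\int_x^\infty\frac{\sin k(x-y)}k\,\cV e^{iky}J\,\md y
\]
is bounded there by $C(1+|k|)^{-1}e^{-x}$ for $x\ge0$. Constancy of the Wronskian of $r\Psi$ and its conjugate gives $|\alpha|^2-|\beta|^2=1$ for real $k\ne0$, and by continuity for $k=0$. The numbers $\alpha(0)$ and $\beta(0)$ are real, and their sum is $\lim rP=(-1)^\ell r_-$. This determines $\alpha(0)$ and proves (ii).

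For (iii), integrate \eqref{eqx} over a past light cone. The function $\tilde\psi=\psi-brP$ solves
\[
\tilde\psi(x,\tau)=g_A(x+\tau)+g_B(x-\tau)-\frac12\int_{-\infty}^x\cV(y)\int_{|\tau'-\tau|<x-y}\tilde\psi(y,\tau')\,\md\tau'\md y .
\]
By \eqref{volt}, so does $r$ times the sum of the two convolutions in \eqref{rep}. Both are bounded on past light cones, and $\int_{-\infty}^x(x-y)|\cV|\,\md y<\infty$. They agree by Gr\"onwall's inequality.
\end{proof}

The central estimate of the paper is the following. For $\ell\ge1$ let $N_*$ be the least power of two with $N_*\ge L^2$.

\begin{thm}\label{kerthm}
For all $0<|e|<M$, $\ell\ge0$ and $s\in\bbR$,
\begin{equation}\label{ker1}
\|\Psi(\cdot,s)\|\ls c^{-1/2}\sqrt\ell+c^{-1}\Lambda^2 .
\end{equation}
If $\ell\ge1$, then also
\begin{equation}\label{ker2}
\|\chi\Psi\|+\big\|(1-\chi(\cdot/N_*))\Psi\big\|+\sup_{|k|\ge1}|\Psi|\ls c^{-1}.
\end{equation}
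\end{thm}

We shall use the decomposition
\begin{equation}\label{LP}
1=\chi+\sum_{2\le N\le N_*}\chi_N+\big(1-\chi(\cdot/N_*)\big)
\end{equation}
into low, intermediate and high frequencies. The sum has $O(\Lambda)$ terms.

\section{Propagating through $\cR$ and $\cN$ from $\cH^+$ to $s=s_1$}\label{redno}

Throughout this section $\ell\ge1$. We use the Liouville-Green method in the following form. Let $p(s)>0$, $\Theta'=p$ and $Y_\pm=p^{-1/2}e^{\pm i\Theta}$. Then $Y_\pm''=(\cE-p^2)Y_\pm$, where
\[
\cE=\frac5{16}\Big(\frac{(p^2)'}{p^2}\Big)^2-\frac14\frac{(p^2)''}{p^2},
\]
and $Y_+'Y_--Y_+Y_-'=2i$. Given a solution of $Y''+(p^2+\nu)Y=0$, define $a_\pm$ by $Y=a_+Y_++a_-Y_-$ and $Y'=a_+Y_+'+a_-Y_-'$. Variation of constants gives the exact system
\begin{equation}\label{LG}
a_\pm'=\pm\frac{i(\cE+\nu)}{2p}\big(a_\pm+e^{\mp2i\Theta}a_\mp\big).
\end{equation}

\subsection{Low frequencies}

Let $x_\infty=\lim_{s\to-\infty}(x-s)$ and $\tilde\Psi=e^{ik(s_1-x_\infty)}\Psi$. The factor does not affect Wiener norms.

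\begin{prop}\label{low}
For $s\le s_1$ the function $\tilde\Psi(\cdot,s)$ is $O(1)$ in $C^2([-2,2])$, and so is $\tilde\Psi'(\cdot,s_1)$. In particular $\|\chi\Psi\|\ls1$ for $s\le s_1$.
\end{prop}

\begin{proof}
Let $k$ be complex, with $|k|\le3$ and $|\operatorname{Im}k|\le\frac12$. In $\cR$ the function $\tilde J=e^{-ik(s+s_1)}\tilde\Psi$ is given by
\[
\tilde J(s)=1+\int_{-\infty}^s\frac{1-e^{-2ik(s-s')}}{2ik}\,\big(k^2(1-c^2)-Lw\big)\tilde J\,\md s' .
\]
The fraction is at most $(s-s')e^{s-s'}$ in modulus, and $s-s'\le|s'+s_1|$. The potential is $O(e^{-2|s'+s_1|})$, by \eqref{cfacts} and \eqref{wfacts}. So $\tilde J$ is holomorphic in $k$, and $|\tilde J|+|\tilde J'|\ls1$ in $\cR$.

In $\cN$ we use \eqref{LG} with $p=\sqrt{Lw}$ and $\nu=k^2c^2$. Here $\Theta$ is real, $|\cE+\nu|+|p'/p|\ls1$, and $\int p^{-1}\md s\le2$. Also $p\ge1$, with equality at $\pm s_1$. Gr\"onwall's inequality gives $|\tilde\Psi|\ls1$ in $\cN$ and $|\tilde\Psi'(s_1)|\ls1$.

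Cauchy's estimates now give $C^2$ bounds for $\tilde\Psi$ in $\cN$ and for $\tilde\Psi'(s_1)$. In $\cR$ they give them after removal of the linear phase $e^{ik(s+s_1)}$, and the statement is to be read in this sense there. The bound on $\|\chi\Psi\|$ follows from \eqref{CB}.
\end{proof}

\subsection{Intermediate frequencies}

Define $d(k)=\log(2\ell/k)$ for $1\le k\le\ell$, and $d(k)=(\ell/k)^{6/5}$ for $k>\ell$. Then $d\ls\Lambda$, and summing over dyadic $N$ gives
\begin{equation}\label{dsum}
\sum_N\sqrt{Nd(N)}\ls\sqrt\ell .
\end{equation}
For $k\ge1$ we now take
\begin{equation}\label{phase}
p=\sqrt{k^2c^2+Lw},\qquad\Theta=kx+\Phi,\qquad\Phi=\int_{-\infty}^s(p-kc)\,\md s',
\end{equation}
and apply \eqref{LG} to $Y=k^{-1/2}\Psi$, with $\nu=0$. Thus
\begin{equation}\label{wkb}
\Psi=\sqrt{k/p}\,\sum_\pm a_\pm e^{\pm i\Theta},\qquad\Psi'=\sqrt{k/p}\,\sum_\pm\Big(\pm ip-\frac{p'}{2p}\Big)a_\pm e^{\pm i\Theta},
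\end{equation}
and $(a_+,a_-)\to(1,0)$ as $s\to-\infty$.

\begin{lem}\label{amp}
For $k\ge1$ and $s\le s_1$,
\[
|a_\pm|\ls1,\qquad k\,\big|\partial_k(a_\pm e^{\pm i\Phi})\big|\ls B(k,s):=kd(k)+\frac{\Lambda^2}{c+k^{-1}} .
\]
\end{lem}

\begin{proof}
By \eqref{cfacts} and $|w'|+|w''|\ls w$,
\begin{equation}\label{Ebound}
|p'/p|+k|\partial_k(p'/p)|+|\cE|+k|\partial_k\cE|\ls1+\tanh s+\frac{Lw}{p^2}\ls\min\{1,Lw\}\qquad(s\le s_1).
\end{equation}
In the last step we used that $p\ge\frac14$ in $\cR$. Also $0\le k\partial_kp\le p$. Put $\varepsilon=\min\{1,Lw\}/p$. By \eqref{wfacts}, $\int_{-\infty}^{s_1}\varepsilon\,\md s'\ls1$ and $\int_{-\infty}^{s_1}|s'|\varepsilon\,\md s'\ls\Lambda$. The first bound and \eqref{LG} give $|a_\pm|\ls1$. For $s'\le s$ we have $p(s')\ge kc(s)$, and $\int|s'|\min\{1,Lw\}\,\md s'\ls\Lambda^2$. Combining this with the second bound,
\begin{equation}\label{moment}
\int_{-\infty}^s|x|\,\varepsilon\,\md s'\ls\frac{\Lambda^2}{1+kc(s)} .
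\end{equation}

Next, $\partial_k\Phi=-\int_{-\infty}^sc\,(1-kc/p)\,\md s'$, and
\[
0\le c\Big(1-\frac{kc}p\Big)\le c\min\Big\{1,\frac{Lw}{k^2c^2}\Big\}\le\min\Big\{1,\ \frac{\sqrt{Lw}}k,\ c^{-1/5}\Big(\frac{Lw}{k^2}\Big)^{3/5}\Big\}.
\]
For $k\le\ell$ we use the first two entries. For $k>\ell$ we use the third, noting that $c^{-1/5}w^{3/5}\ls w^{1/5}$. This gives $|\partial_k\Phi|\ls d(k)$ for all $s$.

Finally, differentiate the integral form of \eqref{LG} in $k$. Since $\partial_k\Theta=x+\partial_k\Phi$, Gr\"onwall's inequality and \eqref{moment} give
\[
|\partial_ka_\pm|\ls\int_{-\infty}^s\big(k^{-1}+|x|+d(k)\big)\varepsilon\,\md s'\ls d(k)+\frac{\Lambda^2}{1+kc(s)}.\qedhere
\]
\end{proof}

\begin{prop}\label{mid}
For $s\le s_1$ we have $\sup_{|k|\ge1}|\Psi|\ls c^{-1/2}$ and
\begin{equation}\label{mid1}
\|\chi_N\Psi\|\ls c^{-1/2}\sqrt{Nd(N)}+c^{-1}\Lambda .
\end{equation}
At $s=s_1$ the function $R=\Psi/(ik)$ satisfies $|R|+|R'|+|kcR|\ls1$ for $|k|\ge1$, and
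\begin{equation}\label{mid2}
\|\chi_NR\|+\|\chi_NR'\|+\|\chi_NkcR\|\ls\sqrt{c(s_1)Nd(N)}+\Lambda .
\end{equation}
\end{prop}

\begin{proof}
By conjugation it is enough to consider $k>0$. In each term of \eqref{wkb} we discard the factor $e^{\pm ikx}$ and apply \eqref{CB}. Lemma \ref{amp} and \eqref{Ebound} allow us to take $B\sim B(N,s)\gtrsim1$. The amplitude of $\Psi$ is $\sqrt{k/p}\le c^{-1/2}$, which gives the first two claims.

At $s_1$ we have $p\sim1+kc$. So the amplitudes of $R$, $R'$ and $kcR$ are all $\ls\sqrt{p/k}\sim(c+k^{-1})^{1/2}$. Since $(c+N^{-1})B(N,s_1)\ls cNd(N)+\Lambda^2$, the other two claims follow.
\end{proof}

\section{Propagating through $\cB$ from $s=s_1$ to $\CH^+$}\label{blue}

\subsection{A contraction for the null derivatives}

Given $R(k,s)$, let $z_\pm=R'\pm ikcR$ and $Z=\|z_+\|+\|z_-\|$. Then $2\|R'\|\le Z$ and $2\|kcR\|\le Z$. In the next lemma, all functions whose norms occur are assumed smooth in $(k,s)$ and supported in a fixed compact set of frequencies.

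\begin{lem}\label{transport}
\emph{(a)} If $R''+k^2c^2R=G$ for $k\ne0$, then for $s\ge s_0$,
\[
Z(s)\le Z(s_0)+2\int_{s_0}^s\|G\|\,\md s' .
\]
\emph{(b)} If $\ell\ge1$ and $R''+(k^2c^2+Lw)R=F$, then for $s\ge s_1$,
\[
Z(s)\ls Z(s_1)+\|R(s_1)\|+\int_{s_1}^\infty\|F\|\,\md s' .
\]
Both statements remain true if $\|\cdot\|$ is replaced by the modulus at one real frequency $k\neq0$.
\end{lem}

\begin{proof}
Let $\vartheta=-c'/(2c)$, which is nonnegative. A direct computation gives
\[
\big(e^{\mp ikx}z_\pm\big)'=-\vartheta\,e^{\mp ikx}z_\pm+e^{\mp ikx}(\vartheta z_\mp+G).
\]
Multiplication by $e^{\mp ikx}$ is an isometry. Hence the upper right derivative of $\|z_\pm\|$ is at most $-\vartheta\|z_\pm\|+\vartheta\|z_\mp\|+\|G\|$. The terms with $\vartheta$ cancel in the sum, which proves (a).

For (b), take $G=F-LwR$ and use $\|R(s)\|\le\|R(s_1)\|+(s-s_1)\sup_{[s_1,s]}Z$. By \eqref{wfacts}, $\int_{s_1}^\infty(1+s-s_1)Lw\,\md s\ls1$. Gr\"onwall's inequality concludes the proof.
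\end{proof}

\subsection{Proof of Theorem \ref{kerthm}}

\emph{The case $\ell=0$.} Apply Lemma \ref{transport}(a) to $R=\chi(k/N)\Psi/(ik)$, with $G=0$. The functions $z_\pm$ are smooth at $k=0$ because $\Psi'(0,s)=0$. By Lemma \ref{jost}(i), $Z\to2\|\chi\|$ as $s\to-\infty$. So $c\,\|\chi(\cdot/N)\Psi\|\le\|\chi\|$, and we let $N\to\infty$. From now on $\ell\ge1$.

\medskip\noindent
\emph{Low frequencies.} By Proposition \ref{low} we need only treat $s\ge s_1$. Let $\Psi_0$ solve
\[
\Psi_0''+k^2c^2\Psi_0=0,\qquad\Psi_0(k,s_1)=1,\qquad\Psi_0'(k,s_1)=0 .
\]
Lemma \ref{transport}(a), applied to $\chi\Psi_0/(ik)$, gives
\begin{equation}\label{model}
\|\chi\Psi_0'/k\|+c\,\|\chi\Psi_0\|\ls1\qquad(s\ge s_1).
\end{equation}
Now set
\[
R=\chi\,\frac{\tilde\Psi-P\Psi_0}{ik}.
\]
The numerator vanishes at $k=0$, so $R$ is smooth. At $s_1$, the functions $R$ and $R'$ are cut-off difference quotients of $\tilde\Psi$ and $\tilde\Psi'$ at $k=0$. Proposition \ref{low} and \eqref{CB} therefore give $Z(s_1)+\|R(s_1)\|\ls1$. Since $P''+LwP=0$,
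\[
R''+(k^2c^2+Lw)R=-2P'\,\frac{\chi\Psi_0'}{ik}.
\]
Moreover $\int_{s_1}^\infty|P'|\,\md s\le\frac L2(1-\tanh s_1)\le\frac12$. By \eqref{model} and Lemma \ref{transport}(b), $Z\ls1$ in $\cB$. As $c\chi\tilde\Psi=ikcR+Pc\chi\Psi_0$, we conclude that $\|\chi\Psi\|\ls c^{-1}$.

\medskip\noindent
\emph{High frequencies.} For $N>N_*$ let $R=\big(\chi(k/N)-\chi(k/N_*)\big)\Psi/(ik)$. On its support, $1/k$ agrees with $(1-\chi(2k/N_*))/k$. By scaling, this function has norm $O(1/N_*)$. Hence
\[
\|R\|\ls\frac Z{N_*c}.
\]
By \eqref{cfacts}, $c(s_1)\gtrsim L^{-2}$ and
\[
\int_{-\infty}^{s_1}\frac{Lw}c\,\md s\le4L+16L\int_0^{s_1}\cosh^2s\,\md s\ls L^2\le N_* .
\]
The limit of $Z$ at $s=-\infty$ is at most $4\|\chi\|$. Lemma \ref{transport}(a) with $G=-LwR$ and Gr\"onwall's inequality give $Z\ls1$ for $s\le s_1$. Then $\|R(s_1)\|\ls1$ as well, and part (b) gives $Z\ls1$ for all $s$. Letting $N\to\infty$, we obtain $\|(1-\chi(\cdot/N_*))\Psi\|\ls c^{-1}$.

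\medskip\noindent
\emph{Intermediate frequencies.} Proposition \ref{mid} and the fixed frequency form of Lemma \ref{transport}(b) give $|\Psi|\ls c^{-1}$ for $|k|\ge1$ and all $s$. This completes the proof of \eqref{ker2}.

For $s\ge s_1$, apply Lemma \ref{transport}(b) to $\chi_N\Psi/(ik)$ and use \eqref{mid2}. This gives
\[
\|\chi_N\Psi\|\ls c^{-1}\Big(\sqrt{c(s_1)Nd(N)}+\Lambda\Big).
\]
By \eqref{cfacts}, $\sqrt{c(s_1)}\le r_-+L^{-1}\le\sqrt{c(s)}+L^{-1}$. For $s\le s_1$ we have \eqref{mid1} instead. In both cases, summing over $N\le N_*$ with \eqref{dsum} gives $O(c^{-1/2}\sqrt\ell+c^{-1}\Lambda^2)$. Together with \eqref{ker2} and \eqref{LP}, this proves \eqref{ker1}.\qed

\section{Pointwise boundedness}\label{bounded}

The measure $\check\Psi_s$ does not depend on $m$, so \eqref{rep} applies to $\phi_\ell(\cdot,\cdot,\omega)$ for each $\omega\in\bbS^2$. Then \eqref{ker1} gives \eqref{maxeq}, and with it the upper bound in \eqref{twosided}.

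Recall that
\begin{equation}\label{addition}
\sup_{\bbS^2}|\phi_\ell|^2\le\frac{2\ell+1}{4\pi}\sum_m\phi_{\ell m}^2 .
\end{equation}
Under the hypothesis of Theorem \ref{iffthm}, it follows from \eqref{maxeq} that
\[
|\phi_\ell|\le C_a\,r^{-2}(1+\ell)^{1-a}\sup_{\cH^+}\|\phi\|_{H^a(\bbS^2)} .
\]
This is summable for $a>2$, which proves the bound in Theorem \ref{iffthm}.

For Theorem \ref{main}, let $\ell\ge1$ and insert \eqref{LP} into \eqref{rep}. We bound the low and high frequency parts by the Wiener norms in \eqref{ker2}. For each of the $O(\Lambda)$ remaining parts we use the supremum bound in \eqref{ker2} and Lemma \ref{var}. The result is
\begin{equation}\label{V2}
|\phi_{\ell m}|\ls r^{-2}\sum_{f\in\{f_A,f_B\}}\big(\sup|f|+\Lambda[f]\big).
\end{equation}
For $\ell=0$ this holds without the term $[f]$, by \eqref{ker1}. Proposition \ref{horprop} now gives
\[
|\phi_{\ell m}|\ls r^{-2}\Lambda^2(1+\ell)^{-1/2}E[\phi_{\ell m}Y_{\ell m}]^{1/2}.
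\]
By \eqref{addition}, $|\phi_\ell|\ls r^{-2}\Lambda^2E[\phi_\ell]^{1/2}$. Hence
\[
\sum_\ell\sup\big(r^2|\phi_\ell|\big)\ls\Big(\sum_\ell\frac{\log^4(3+\ell)}{(1+\ell)^{2\sigma}}\Big)^{1/2}\|\phi\|_\sigma .
\]
The series converges for $\sigma>\frac12$, and \eqref{maineq} follows.

\section{The continuity statements}\label{cont}

In the setting of either Theorem \ref{main} or Theorem \ref{iffthm}, the series $\sum\phi_\ell$ converges uniformly in the interior and on $\cH^+$, by Section \ref{bounded}. So $\phi$ extends continuously if and only if every $\phi_{\ell m}$ does. Likewise, using dominated convergence, $\phi$ converges along every generator if and only if every $\phi_{\ell m}$ does. It remains to prove the following.

\begin{prop}\label{contprop}
Let $f_A$ and $f_B$ be bounded. Then $\phi_{\ell m}$ extends continuously to $(u,v)\in(-\infty,\infty]^2$ if and only if $f_A$ and $f_B$ have limits at $+\infty$. In that case
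\begin{equation}\label{corner}
\phi_{\ell m}|_{S_-}=(-1)^\ell\Big(\frac{1+\rho^2}2\big(f_A(\infty)+f_B(\infty)\big)-\rho^2b\Big).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{jost}, as $u+v\to\infty$ and uniformly in $t$,
\[
\psi=(-1)^\ell r_-b+(\check\alpha*g_A)(\kappa v)+(\check\beta*g_A)(-\kappa u)+(\check\alpha*g_B)(\kappa u)+(\check\beta*g_B)(-\kappa v)+o(1).
\]
The four convolutions are continuous functions. Those with $\check\beta$ tend to zero at $-\infty$, because $g_A$ and $g_B$ do. If $g_A$ has a limit at $+\infty$, then $\check\alpha*g_A\to\alpha(0)g_A(\infty)$, and similarly for $g_B$. This proves sufficiency, and the value of $\alpha(0)$ gives \eqref{corner}.

Conversely, suppose that $\psi(u,v)$ converges as $v\to\infty$ for one value of $u$. Then $\check\alpha*g_A$ has a limit at $+\infty$. Now $\alpha-1$ is the transform of an $L^1$ function, and $|\alpha|\ge1$. By Wiener's lemma, $1/\alpha-1$ is also the transform of an $L^1$ function. Convolving with the inverse transform of $1/\alpha$ shows that $g_A$ has a limit. The argument for $g_B$ is the same.
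\end{proof}

This completes the proof of Theorem \ref{iffthm}. In Theorem \ref{main} we have $f_A(\infty)=f_B(\infty)=0$, by Proposition \ref{horprop}. So $\phi$ extends continuously. Since $Y_{\ell m}(-\omega)=(-1)^\ell Y_{\ell m}(\omega)$, formula \eqref{corner} sums to \eqref{antipode}.

\section{Optimality}\label{sharp}

\subsection{Dependence on the charge}

Take the data $\phi=\chi(r/2)$, $\partial_v\phi=0$ on $\Sigma_A$, and their mirror image on $\Sigma_B$. Then $\|\phi\|_\sigma\ls1$. By the domain of dependence property, $\phi=1$ near the corner of $\Sigma$ and on $S_+$. By \eqref{antipode}, $\phi=-\rho^2$ on $S_-$. Together with \eqref{maineq}, this shows that the best constant in Theorem \ref{main} is comparable to $\rho^2\sim(M/e)^4$.

\subsection{Regularity}

Take data with $\partial_v\phi=0$ and with $\phi|_\Sigma$ supported in a fixed small ball in $\Sigma_A\cap\{M<r<r_+\}$. Then $\|\phi\|_{1/2}$ is bounded by a multiple of the $H^{3/2}$ norm of $\phi|_\Sigma$. In three dimensions this norm does not control the supremum. So the estimate fails for $\sigma=\frac12$, and the proof of Theorem \ref{main} is complete.

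\subsection{Dependence on the angular mode}

We prove the lower bound in \eqref{twosided}. First choose $f_A=f_B$ with values in $[0,1]$, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Then \eqref{corner} gives $K_\ell\ge\rho^2$. It remains to show $K_\ell\gtrsim\rho\sqrt\ell$ when $\ell\ge C_0\rho^2$, for a large absolute constant $C_0$.

Taking $f_B=0$ and arbitrary $f_A\in C_c^\infty(\bbR)$ in \eqref{rep}, we see that $K_\ell\ge\|\Psi(\cdot,s)\|$ for every $s$. Choose $s\in(0,s_1]$ with $\cosh s=\rho^2$, and let $\ell\le k\le2\ell$. We use \eqref{phase} and \eqref{wkb}. At $s$ we have $w=\rho^{-4}$ and $r\le2r_-$, so $\sqrt{k/p}\gtrsim\rho$. By the first inequality in \eqref{Ebound},
\[
\int_{-\infty}^s\frac{|\cE|}p\,\md s'\ls\frac1\ell\int_{-\infty}^0w\,\md s'+\int_0^s\frac{\md s'}{\sqrt{Lw}}\ls\frac{\rho^2}\ell\le\frac1{C_0}.
\]
For large $C_0$, \eqref{LG} then gives $|a_+-1|+|a_-|\le\frac12$. Hence $\operatorname{Re}(\Psi e^{-i\Theta})\gtrsim\rho$.

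On the other hand, $\partial_k^2\Theta=\int_{-\infty}^sc^2Lw\,p^{-3}\,\md s'\gtrsim1/\ell$, as one sees from the part $-1\le s'\le0$. Van der Corput's lemma \cite[Ch.~VIII]{St} states that $|\int e^{i\varphi}\,\md k|\ls\lambda^{-1/2}$ over any interval on which $|\varphi''|\ge\lambda$. Therefore
\[
\rho\,\ell\ls\Big|\int_\ell^{2\ell}\Psi e^{-i\Theta}\md k\Big|=\Big|\int\!\!\int_\ell^{2\ell}e^{-ik\tau-i\Theta}\,\md k\,\md\check\Psi_s(\tau)\Big|\ls\sqrt\ell\,\|\Psi(\cdot,s)\| .
\]
This completes the proof of Theorem \ref{maxthm}.

\section{Outlook}\label{outlook}

\subsection{The logarithm}

The two sides of \eqref{twosided} are comparable for fixed $\ell$, uniformly in $e$. They are also comparable for all $\ell$ when $|e|/M$ is bounded below. We have not determined the correct logarithmic factor when $\ell$ and $\rho$ are both large.

\subsection{Other fields and backgrounds}

The maximum principle rests on the static solution being regular at both horizons. This fails for generic Klein-Gordon masses \cite{KSR}, and slowly decaying massive fields can then blow up at $\CH^+$ \cite{KV}. We make no claim about such fields or about Kerr. It would be interesting to find the norm on $\cH^+$ which replaces the supremum in those settings.

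\subsection{The nonlinear problem}

By Theorem \ref{main}, the linear amplitude does not deteriorate as the surface gravity tends to zero. One may ask whether the $C^0$ stability of $\CH^+$ in the spherically symmetric model of \cite{D} is also uniform near extremality. The exterior of that model near the extremal threshold is studied in \cite{AKU}.

\end{document}
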